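\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\mcal}{\mathcal}

\title{A minimal DNR can be slower than every order function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khan and Miller asked whether, for every order function $h$ and every oracle $X$, some $\DNR^X_h$ function has minimal Turing degree. Liu obtained this first for fast growing $h$ and recently for linear $h$. We answer the question positively, and show that one bound lying eventually below all order functions works for all oracles. The core argument makes any finite number of nodes split pairwise while thinning the tree only by a constant factor. As a consequence, relative to any oracle there is a real of minimal degree whose randomness deficiency grows more slowly than every order function.
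\end{abstract}

\maketitle

\section{Introduction}

Kumabe and Lewis \cite{KL} showed that a diagonally non computable ($\DNR$) function can have minimal degree. Khan and Miller \cite{KM} made the function $\DNR$ relative to an arbitrary oracle $X$. Their function is bounded by a computable $h$ of very fast growth, and they asked whether any order function could serve as the bound. In \cite{Liu19}, Liu showed that it is enough to have $h(n)/(\prod_{m<n}h(m))^k\to\infty$ for all $k$. The best bound so far is linear: by \cite[Theorem 3.1]{Liu26}, one can take $h(n)$ to be $\varepsilon n$ for any $\varepsilon>0$. That paper leaves open the case $h(n)=n^{1-\varepsilon}$ as well as the general question \cite[Question 1.4]{Liu26}.

We remove the growth condition. For a computable non decreasing $h\geq 2$ and any $X$, there is a $\DNR^X_h$ function of minimal degree if and only if $h$ is unbounded (Corollary \ref{cor:order}). Moreover, the bound can be taken below all order functions at once. There are an unbounded $h$, eventually below every order function, and an $h$-bounded tree that branches at every node and all of whose paths have minimal degree (Theorem \ref{th:main}). The tree is computable in $\emptyset''$ and cannot be computable in $\emptyset'$. The result does not extend to all unbounded non decreasing bounds (Proposition \ref{prop:limits}); we do not determine exactly which non computable bounds work.

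A related question of Miller \cite{Miller} asks for the Hausdorff dimension of the set of reals of minimal degree. Liu \cite[Theorem 2.17 and Corollary 1.1]{Liu26} proved that it is $1$, by constructing reals $A$ of minimal degree with $K^X(A\uhr n)\geq n-o(n)$. We replace the error $o(n)$ by a function that is eventually below every order function (Theorem \ref{th:random}). It cannot be replaced by a constant, since no Martin-L\"of random real has minimal degree.

All these constructions use bushy trees, and the growth of $h$ pays for the thinning needed to make $j$ nodes split pairwise. The thinning factor is exponential in $j$ in \cite{KM}, linear in \cite{Liu19}, and logarithmic in \cite[Section 2]{Liu26}. Here it is an absolute constant (Lemma \ref{lem:split}). As in \cite[Lemma 2.11]{Liu26}, we partition the possible outputs into two parts at random. The new point is to bound the probability of failure by an inequality for $3$-wise intersecting families, of the kind proved by Frankl \cite{Frankl}. Our splitting trees grow passively, as in \cite{KM,Liu19}. To get below all order functions, we nest these trees with the help of $\emptyset'$, in the manner of Sacks's minimal degree below $\mathbf 0'$ \cite{Sacks}. We then use the recursion theorem to let each path control the width of the tree above it. Coding information into $G\oplus\emptyset'$ for $G$ of minimal degree goes back to Cooper \cite{Cooper}, and the way we turn it into domination is Martin's \cite{Martin}.

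\medskip
\noindent\textbf{Notations.}
An \emph{order function} is a computable non decreasing unbounded function with values at least $2$. A non decreasing unbounded $h\in\omega^\omega$ is \emph{slow} if, for every order function $u$, we have $h(n)\leq u(n)$ for all but finitely many $n$. A function $G$ is $\DNR^X$ if $G(n)\neq\Phi^X_n(n)$ whenever the right side converges. It is $\DNR^X_h$ if also $G(n)<h(n)$ for all $n$. We write $h^{<\omega}$ for the set of strings $\sigma$ with $\sigma(n)<h(n)$ for all $n<|\sigma|$, and $\bot$ for the empty string.

A \emph{tree with stem} $\eta$ is a set $T\ni\eta$ of strings extending $\eta$ that is closed under initial segments of length at least $|\eta|$. Immediate successors are called \emph{children}; $\ell(T)$ is the set of leaves and $[T]$ the set of infinite paths. A Turing functional is a computable monotone map $\rho\mapsto\Psi^\rho$ from $\omega^{<\omega}$ to $2^{<\omega}$, and $\Psi^G=\bigcup_n\Psi^{G\uhr n}$ is \emph{total} if it is infinite. We fix an effective list $(\Psi_e)$ such that every set computable from $G$ is some $\Psi_e^G$. The partial computable functions are listed as $(\varphi_e)$. For standard facts we refer to \cite{DH}.

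In our setting, bushiness depends on the node and not only on its length.

\begin{definition}
Let $p:\omega^{<\omega}\to(0,\infty)$. A tree is $p$-\emph{bushy} if each of its nodes $\rho$ that is not a leaf has at least $p(\rho)$ children in it. A set $B$ is $p$-\emph{big} over $\sigma$ if some finite $p$-bushy tree with stem $\sigma$ has all its leaves in $B$. Otherwise $B$ is $p$-\emph{small} over $\sigma$.
\end{definition}

The following facts are standard (see \cite[Section 2]{KM}).

\begin{lemma}\label{lem:bushy}
Let $B,C\subseteq\omega^{<\omega}$.
\begin{enumerate}
\item If $B$ is $p$-small and $C$ is $q$-small over $\sigma$, then $B\cup C$ is $(p+q)$-small over $\sigma$.
\item If $B$ is $p$-big over $\sigma$ and $C$ is $p$-big over each member of $B$, then $C$ is $p$-big over $\sigma$.
\item If $B$ is $p$-small over $\sigma$, then $\sigma\notin B$, and $B$ is $p$-big over fewer than $p(\sigma)$ children of $\sigma$.
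\item Let $F$ be a finite $(p+q)$-bushy tree with stem $\sigma$, and let $B$ be $q$-small over $\sigma$. Then there is a $p$-bushy $F'\subseteq F$ with stem $\sigma$ such that $\ell(F')\subseteq\ell(F)$ and $B$ is $q$-small over every node of $F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a finite $(p+q)$-bushy tree with leaves in $B\cup C$. By induction from the leaves, over each of its nodes either $B$ is $p$-big or $C$ is $q$-big. Items (2) and (3) follow by gluing trees together. For (4), keep the $\rho\in F$ such that $B$ is $q$-small over every $\rho'$ with $\sigma\preceq\rho'\preceq\rho$, and apply (3).
\end{proof}

\section{A slow $\DNR$ of minimal degree}

This section is devoted to our main theorem.

\begin{theorem}\label{th:main}
There are a slow function $h$ and a tree $Q\subseteq h^{<\omega}$ with stem $\bot$, both computable in $\emptyset''$, such that every node of $Q$ has at least two children in $Q$ and every path of $Q$ has minimal degree. Hence, for every $X$, there is a $\DNR_h^X$ function $G\leq_T X'\oplus\emptyset''$ of minimal degree.
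\end{theorem}

Recall that a bounded $\DNR^X$ function has PA degree \cite{Jockusch}, and that PA degrees are not minimal.

\begin{corollary}\label{cor:order}
For every $X$ there is a minimal degree that contains a $\DNR^X_u$ function for every order function $u$. So for computable non decreasing $u\geq2$, a $\DNR^X_u$ function of minimal degree exists if and only if $u$ is unbounded.
\end{corollary}
\begin{proof}
Take $G$ from Theorem \ref{th:main}. At each of the finitely many $n$ with $h(n)>u(n)$, replace $G(n)$ by a value in $\{0,1\}$ different from $\Phi^X_n(n)$.
\end{proof}

The combinatorics is in section \ref{sec:split}. In section \ref{sec:tree} we meet the minimality requirements inside a tree of any given computable width, and in section \ref{sec:slow} we choose the width.

\subsection{Split at a constant cost}\label{sec:split}

Frankl \cite{Frankl} proved that a $3$-wise $t$-intersecting family has density exponentially small in $t$; Talagrand's inequality on control by several points \cite{Talagrand} is closely related. We include a proof of the version we need. For a finite set $\Omega$ and $\mcal F\subseteq\mcal P(\Omega)$, let $\mu(\mcal F)=|\mcal F|/2^{|\Omega|}$.

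\begin{lemma}\label{lem:frankl}
Let $t\in\omega$ and $\mcal F_1,\mcal F_2,\mcal F_3\subseteq\mcal P(\Omega)$. Suppose $|U_1\cap U_2\cap U_3|\geq t$ whenever $U_i\in\mcal F_i$ for $i=1,2,3$. Then $\mu(\mcal F_1)\mu(\mcal F_2)\mu(\mcal F_3)\leq4^{-t}$.
\end{lemma}
\begin{proof}
We use induction on $|\Omega|$. There is nothing to prove if $t=0$ or some family is empty, and this covers $\Omega=\emptyset$. Otherwise we may close each family upward. Fix $x\in\Omega$, and let $a_i$ and $b_i$ be the densities in $\mcal P(\Omega\setminus\{x\})$ of
\[
\{U\in\mcal F_i:x\notin U\}\quad\text{and}\quad\{U\setminus\{x\}:x\in U\in\mcal F_i\}.
\]
Then $a_i\leq b_i$, $b_i>0$ and $\mu(\mcal F_i)=(a_i+b_i)/2$. Put $y=4^tb_1b_2b_3$. If $y\leq1$, the conclusion follows from $\mu(\mcal F_i)\leq b_i$, so assume $y>1$.

The induction hypothesis for $t-1$ gives $y\leq4$. For $t$ it gives $a_1b_2b_3\leq4^{-t}$, that is, $a_1/b_1\leq1/y$, and likewise for $i=2,3$. Therefore
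\[
4^t\prod_i\mu(\mcal F_i)=y\prod_i\frac{1+a_i/b_i}{2}\leq\frac{(1+y)^3}{8y^2}\leq1,
\]
because $(1+y)^3-8y^2=(y-1)(y^2-4y-1)\leq0$ for $1\leq y\leq4$.
\end{proof}

For the remainder of this subsection, fix a tree $T$, a Turing functional $\Psi$ and a function $p:\omega^{<\omega}\to(0,\infty)$.

\begin{definition}\label{def:free}
For $Y\in2^\omega$ and $\tau\in T$, let
\[
D_Y=\{\rho\in T:\Psi^\rho\not\prec Y\},\qquad
\mcal C_\tau=\{Y\in 2^\omega:D_Y\text{ is }7p\text{-small over }\tau\}.
\]
A node $\tau\in T$ is \emph{settled} if $\mcal C_\tau\neq\emptyset$. It is \emph{free} if the set of settled nodes is $p$-small over $\tau$. Let $\Fr$ be the set of free nodes.
\end{definition}

The core of the paper is the next lemma, in which the bushiness does not depend on $j$.

\begin{lemma}\label{lem:split}
Let $\lambda_0,\dots,\lambda_{j-1}$ be free nodes. Then there are finite $2p$-bushy trees $F_i\subseteq T$ with stem $\lambda_i$ and $F_i\neq\{\lambda_i\}$ such that $\Psi^\rho$ and $\Psi^{\rho'}$ are incomparable whenever $\rho\in\ell(F_i)$, $\rho'\in\ell(F_{i'})$ and $i\neq i'$.
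\end{lemma}

\begin{remark}
Above a free node we can avoid any number of given outputs. The cost does not accumulate, because each output is avoided higher up in the tree than the previous one. So three sets of outputs that are all hard to reach must leave many outputs uncovered. By Lemma \ref{lem:frankl}, a random set of outputs is then very unlikely to be hard to reach.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Let $\tau$ be free. Then $\tau$ is not settled, so every $D_Y$ is $7p$-big over $\tau$. By Lemma \ref{lem:bushy}(4),
\begin{equation}\label{eq:avoid}
\Fr\cap D_Y\text{ is }6p\text{-big over }\tau\text{ for every }Y\in2^\omega.
\end{equation}
If $Y\succ\Psi^\tau$, then every extension $\rho\in D_Y$ of $\tau$ has $|\Psi^\rho|>|\Psi^\tau|$. Iterating \eqref{eq:avoid} by Lemma \ref{lem:bushy}(2), we get
\begin{equation}\label{eq:long}
\{\rho\in\Fr:|\Psi^\rho|\geq n\}\text{ is }6p\text{-big over }\tau\text{ for every }n.
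\end{equation}
For $V\subseteq2^n$, let $E(V)=\{\rho\in\Fr:\Psi^\rho\text{ extends a member of }V\}$.

\begin{claim}\label{cl:avoid}
Let $\tau$ be free and $t\geq1$. For all sufficiently large $n$ and all $R\subseteq2^n$ with $|R|\leq t$, the set $E(2^n\setminus R)$ is $6p$-big over $\tau$.
\end{claim}
\begin{proof}
Let $Y_1,\dots,Y_t\in2^\omega$. Each $D_Y$ is closed upward in $T$. So $t$ successive applications of \eqref{eq:avoid} give a finite $6p$-bushy tree with stem $\tau$ and leaves in $\Fr\cap D_{Y_1}\cap\dots\cap D_{Y_t}$. The same tree works for all tuples in a neighborhood of $(Y_1,\dots,Y_t)$. By compactness of $(2^\omega)^t$, finitely many trees suffice for all tuples. Let $n$ be at least $|\Psi^\rho|$ for every leaf $\rho$ of these trees.

Given $R$, choose a tuple such that each member of $R$ is an initial segment of some $Y_i$. For each leaf $\rho$ of the corresponding tree, $\Psi^\rho$ is incomparable with all members of $R$. Now extend the leaves using \eqref{eq:long}.
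\end{proof}

\begin{claim}\label{cl:half}
For every finite $A\subseteq\Fr$, there are $n$ and a partition $2^n=V_0\sqcup V_1$ such that $E(V_0)$ and $E(V_1)$ are both $2p$-big over every $\tau\in A$.
\end{claim}
\begin{proof}
Choose $t\geq 1$ with $2|A|\cdot4^{-t/3}<1$, and then $n$ as in Claim \ref{cl:avoid} for all $\tau\in A$. Let
\[
\mcal F_\tau=\{U\subseteq2^n:E(2^n\setminus U)\text{ is }2p\text{-small over }\tau\}.
\]
If $U_1,U_2,U_3\in\mcal F_\tau$, then
\[
E\big(2^n\setminus(U_1\cap U_2\cap U_3)\big)=\bigcup_iE(2^n\setminus U_i)
\]
is $6p$-small over $\tau$ by Lemma \ref{lem:bushy}(1). Hence $|U_1\cap U_2\cap U_3|>t$, and Lemma \ref{lem:frankl} gives $\mu(\mcal F_\tau)\leq4^{-t/3}$. By the choice of $t$, there is a $V_0\subseteq2^n$ such that neither $V_0$ nor its complement $V_1$ belongs to any $\mcal F_\tau$ with $\tau\in A$.
\end{proof}

By \eqref{eq:long}, we can start with finite $2p$-bushy trees $F_i\neq\{\lambda_i\}$ with stem $\lambda_i$ and free leaves. Treat the pairs $i<i'$ one after another. For the pair $i,i'$, apply Claim \ref{cl:half} to $A=\ell(F_i)\cup\ell(F_{i'})$. Extend each leaf of $F_i$ by a finite $2p$-bushy tree with leaves in $E(V_0)$, and each leaf of $F_{i'}$ by one with leaves in $E(V_1)$. The trees remain $2p$-bushy with free leaves. The pair $i,i'$ now satisfies the conclusion, and later extensions preserve this.
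\end{proof}

\subsection{Meet the minimality requirements}\label{sec:tree}

As in \cite{Liu19}, a tree is \emph{strong c.e.} if it is the union of a computable increasing sequence of finite trees in which each node that is not a leaf receives all its children at one stage. From an index of such a tree, $\emptyset'$ can decide whether a string is a node, decide whether it is a leaf, and find its children.

In the next two lemmas, $T$ is strong c.e. and the relation $k\geq m\cdot p(\rho)$ is decidable for $k,m\in\omega$ and $\rho\in\omega^{<\omega}$. Settled and free nodes are those of Definition \ref{def:free}. Both lemmas are uniform in all the data.

\begin{lemma}\label{lem:settled}
The oracle $\emptyset'$ decides whether $\tau\in T$ is settled. If it is, there is a $\emptyset'$-computable set $B_\tau$ that is $14p$-small over $\tau$ and has the following property. If $G\in[T]$ extends $\tau$ and $G\uhr n\notin B_\tau$ for all $n\geq|\tau|$, then $\Psi^G$ is computable or non total.
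\end{lemma}
\begin{proof}
That $D_Y$ is $7p$-big over $\tau$ is a $\Sigma^0_1$ property of $Y$. So $\mcal C_\tau$ is a $\Pi^0_1$ class, and $\emptyset'$ decides whether it is empty. If it is not, $\emptyset'$ computes its leftmost member $Y_0$ and its rightmost member $Y_1$. The set $B_\tau=D_{Y_0}\cup D_{Y_1}$ is $14p$-small over $\tau$. If $G$ is as in the statement and $\Psi^G$ is total, then $Y_0=\Psi^G=Y_1$. So $\Psi^G$ is the only member of a $\Pi^0_1$ class in $2^\omega$, and is computable.
\end{proof}

\begin{lemma}\label{lem:tree}
Suppose $\sigma\in T$ has at least $2p(\sigma)$ children in $T$. Then there is a strong c.e. $p$-bushy tree $T'\subseteq T$ with stem $\sigma$ such that:
\begin{enumerate}
\item no leaf of $T'$ is free;
\item if $G\in[T']$ and $\Psi^G$ is total, then $G\leq_T\Psi^G$.
\end{enumerate}
\end{lemma}
\begin{proof}
While enumerating $T'$ we mark some nodes. Each marked node $\xi$ carries a finite $2p$-bushy tree $F_\xi\subseteq T$ with stem $\xi$ and $F_\xi\neq\{\xi\}$. At the start, $T'=\{\sigma\}$, the node $\sigma$ is marked, and $F_\sigma$ consists of $\sigma$ and its children in $T$.

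For all marked $\xi$ in parallel, search for
\begin{itemize}
\item a $p$-bushy tree $F\subseteq F_\xi$ with stem $\xi$ and $\ell(F)\subseteq\ell(F_\xi)$, and
\item trees $F_\lambda$, for $\lambda\in\ell(F)$, that satisfy the conclusion of Lemma \ref{lem:split}.
\end{itemize}
These conditions are $\Sigma^0_1$; the search does not test whether nodes are free. When it succeeds, put $F$ into $T'$ and mark each $\lambda\in\ell(F)$, with the tree $F_\lambda$. Clearly $T'$ is strong c.e. and $p$-bushy.

The leaves of $T'$ are the marked nodes whose search never succeeds. If a marked node $\xi$ is free, then Lemma \ref{lem:bushy}(4) gives an $F$ with free leaves, and Lemma \ref{lem:split} gives the trees $F_\lambda$. This proves (1).

For (2), let $\sigma=\xi_0\prec\xi_1\prec\cdots$ be the marked nodes along $G$. Given $\xi_k$, wait for its search to return $F$ and the trees $F_\lambda$. We have $\xi_{k+1}\in\ell(F)$ and $\xi_{k+2}\in\ell(F_{\xi_{k+1}})$. Thus $\xi_{k+1}$ is the unique $\lambda\in\ell(F)$ such that $\Psi^\rho\prec\Psi^G$ for some $\rho\in\ell(F_\lambda)$. So $\Psi^G$ computes the sequence $(\xi_k)$.
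\end{proof}

A \emph{width function} is a computable $b:\omega^{<\omega}\to\omega$ such that $b(\bot)\geq40$ and $b(\sigma)\leq b(\tau)$ whenever $\sigma\preceq\tau$. It determines the tree
\[
S_b=\{\sigma:\sigma(n)<b(\sigma\uhr n)\text{ for all }n<|\sigma|\}.
\]
We allow $b$ to be bounded along some paths.

\begin{lemma}\label{lem:main}
For every width function $b$, there are a coloring $c:\omega^{<\omega}\to\{0,1\}$ and a tree $Q_b\subseteq S_b$ with stem $\bot$ such that:
\begin{enumerate}
\item $c\leq_T\emptyset'$ uniformly in an index of $b$, and $Q_b\leq_T\emptyset''$;
\item every node of $Q_b$ has at least two children of each color in $Q_b$;
\item if $G\in[Q_b]$ and $\lim_nb(G\uhr n)=\infty$, then every set computable from $G$ either is computable or computes $G$.
\end{enumerate}
\end{lemma}

\begin{remark}
We first build a $\emptyset'$-computable tree $P$ and color it. Along each path, the strategy for $\Psi_e$ follows a splitting tree as long as it can. If it meets a leaf, it moves on to a settled node $\tau$. The sets $B_\tau$ are removed only afterwards, when we pass from $P$ to $Q_b$. This is why the coloring needs only $\emptyset'$.
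\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:main}]
\textbf{The tree $P$.}
The construction has a \emph{current node}, initially $\bot\in P$. To \emph{offer} a set of children of the current node means to put them into $P$ and to continue the construction separately above each of them, with that child as the current node.

The construction is carried out by strategies $\mcal S(e,T,\alpha,\beta)$. Here $0\leq\alpha<\beta\leq1$ are rationals with $\beta-\alpha=2^{-e}$, and $T$ is a strong c.e. $b^\beta$-bushy tree. The strategy may only be started at a node $\sigma\in T$ with
\begin{equation}\label{eq:gap}
b(\sigma)^{\beta-\alpha}\geq40.
\end{equation}
Put $\gamma=(\alpha+\beta)/2$ and $p=b^\gamma$. For this strategy, Lemmas \ref{lem:settled} and \ref{lem:tree} are applied to $T$, $\Psi_e$ and $p$. It acts as follows.

\begin{enumerate}[(S1)]
\item If the current node $\sigma$ is a leaf of $T$, stop. Otherwise, if $b(\sigma)^{\gamma-\alpha}<40$, offer all children of $\sigma$ in $T$ and repeat (S1). Otherwise go to (S2).
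\item Let $T'$ be given by Lemma \ref{lem:tree} at the current node $\sigma$. Run $\mcal S(e+1,T',\alpha,\gamma)$. If it stops, go to (S3).
\item The current node is a leaf of $T'$, so it is not free. Find a finite $p$-bushy tree $F\subseteq T$ with this node as stem and with settled leaves. As long as the current node is not a leaf of $F$, offer its children in $F$. On reaching a leaf $\tau$ of $F$, go to (S4).
\item Run $\mcal S(e+1,T,\gamma,\beta)$, starting at $\tau$. If it stops, stop as well.
\end{enumerate}
We begin by starting $\mcal S(0,S_b,0,1)$ at $\bot$.

Once a strategy has passed from (S1) to (S2), we have $b^{\gamma-\alpha}=b^{\beta-\gamma}\geq40$ at the current node and above it. So Lemma \ref{lem:tree} applies in (S2), and both calls satisfy \eqref{eq:gap}. By induction on the length of a run, the current node stays in the tree of each running strategy, and a strategy stops only at a leaf of its tree. This justifies the first sentence of (S3). It also shows that the outermost strategy never stops.

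By \eqref{eq:gap}, the indices $e$ of the strategies that run at a given node are bounded. Each strategy calls at most two others. So after finitely many instructions at any node $\sigma\in P$, some children of $\sigma$ are offered. All instructions are effective in $\emptyset'$, uniformly in an index of $b$. Color the offered children of each node alternately $0$ and $1$ in increasing order, and give color $0$ to all other strings. To compute $c(\rho)$ from $\emptyset'$, run the construction along $\rho$.

\medskip
\textbf{The tree $Q_b$.}
When the children of $\sigma$ are offered, the running strategies form a finite chain. The innermost is in (S1) or (S3), and the others are in (S2) or (S4). A strategy that is in (S4) at that moment, with its own $p$ and $\tau$, \emph{forbids} an offered child $\rho$ if $B_\tau$ is $14p$-big over $\rho$. Let $Q_b$ consist of the nodes of $P$ that have no forbidden initial segment. Being forbidden is c.e. in $\emptyset'$, so (1) holds.

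Let $\sigma\in Q_b$. For every strategy that is in (S4) when the children of $\sigma$ are offered,
\begin{equation}\label{eq:small}
B_\tau\text{ is }14p\text{-small over }\sigma.
\end{equation}
Indeed, either $\sigma=\tau$, or $\sigma$ was offered while that strategy was already in (S4) and was not forbidden.

Let $\alpha$ be the lower exponent of the innermost strategy, and put $a=b(\sigma)^\alpha\geq1$. In both (S1) and (S3), at least $40a$ children are offered. Let $\gamma_1,\dots,\gamma_k$ be the exponents $\gamma$ of the strategies in (S4), listed from the outside in, and suppose $k\geq1$. A call from (S2) keeps the lower exponent, and a call from (S4) replaces it by $\gamma$. Thus $\gamma_k=\alpha$, and for $i<k$ the number $\gamma_i$ is the lower exponent of the $(i+1)$-st strategy of the list. That strategy has left (S1), so $b(\sigma)^{\gamma_{i+1}}\geq40\,b(\sigma)^{\gamma_i}$. By \eqref{eq:small} and Lemma \ref{lem:bushy}(3), the number of forbidden children is at most
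\[
14\sum_{i=1}^kb(\sigma)^{\gamma_i}\leq14a\sum_{i\geq0}40^{-i}<15a.
\]
If $k=0$, no child is forbidden. In either case, each color retains at least $(40a-1)/2-15a>2$ children. This proves (2).

\medskip
\textbf{The requirements.}
Let $G$ be as in (3). We show by induction on $e$ that along $G$ some strategy with index $e$ starts and never stops. This holds for $e=0$. Given such a strategy, it leaves (S1), because $b(G\uhr n)\to\infty$. Also, (S3) lasts only finitely long. So it remains forever in (S2) or forever in (S4). In either case, the strategy that it calls there never stops, which completes the induction.

If the strategy with index $e$ remains in (S2), then $G\in[T']$. So $\Psi_e^G$ is non total or computes $G$, by Lemma \ref{lem:tree}. If it remains in (S4), then $G\in[T]$, and by \eqref{eq:small} no initial segment of $G$ extending $\tau$ is in $B_\tau$. So $\Psi_e^G$ is non total or computable, by Lemma \ref{lem:settled}.
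\end{proof}

\subsection{Slow down the width}\label{sec:slow}

We read the color of $G\uhr(e+1)$ as an assertion about whether $\varphi_e$ is total. The width may increase only after the functions asserted to be total have converged. Since the coloring itself depends on the width, we need a fixed point.

\begin{proof}[Proof of Theorem \ref{th:main}]
For $i,s\in\omega$ and a string $\rho$, let $c_{i,s}(\rho)=1$ if $\Phi_i^{\emptyset'_s}(\rho)$ halts within $s$ steps with value $1$, and let $c_{i,s}(\rho)=0$ otherwise. Define $b_i$ by recursion, starting with $b_i(\bot)=40$. Suppose $|\sigma|=s\geq1$ and $b_i(\sigma\uhr(s-1))=k$. Put $b_i(\sigma)=k+1$ if
\begin{equation}\label{eq:wait}
\begin{split}
&\text{for every }e<\min\{k,s\}\text{ with }c_{i,s}(\sigma\uhr(e+1))=1,\\
&\varphi_e(k)\text{ halts within }s\text{ steps with a value less than }s.
\end{split}
\end{equation}
Otherwise put $b_i(\sigma)=k$.

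For every $i$, this is a width function with an index computable from $i$, and $b_i(\sigma)\leq40+|\sigma|$. By Lemma \ref{lem:main}(1), there is a total computable $f$ such that $\Phi^{\emptyset'}_{f(i)}$ is the coloring attached to $b_i$. By the recursion theorem, fix $i$ with $\Phi_i^{\emptyset'}=\Phi^{\emptyset'}_{f(i)}$. Write $b=b_i$, and let $c$ and $Q_b$ be the corresponding coloring and tree. Then $\lim_sc_{i,s}(\rho)=c(\rho)$ for all $\rho$. Let
\begin{align*}
Q&=\{\sigma\in Q_b:\text{for all }e<|\sigma|,\ c(\sigma\uhr(e+1))=1\text{ iff }\varphi_e\text{ is total}\},\\
h(n)&=\max\{b(\sigma):\sigma\in Q,\ |\sigma|=n\}.
\end{align*}
By Lemma \ref{lem:main}(2), every node of $Q$ has at least two children in $Q$. It follows that $h$ is defined everywhere and non decreasing. Also $Q\subseteq h^{<\omega}$ and $Q,h\leq_T\emptyset''$.

\begin{claim}\label{cl:inf}
For every $G\in[Q]$, we have $\lim_sb(G\uhr s)=\infty$.
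\end{claim}
\begin{proof}
Otherwise $b(G\uhr s)=k$ for some $k$ and all large $s$. For large $s$ and all $e<k$, we have $c_{i,s}(G\uhr(e+1))=1$ exactly when $\varphi_e$ is total. So \eqref{eq:wait} holds for $\sigma=G\uhr s$ when $s$ is large, and $b$ increases. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:slow}
The function $h$ is slow.
\end{claim}
\begin{proof}
It is unbounded by Claim \ref{cl:inf}. Given an order function $u$, choose $e$ such that $\varphi_e(k)$ is the least $n$ with $u(n)>k$. Since $\varphi_e$ is total, the finitely many nodes of $Q$ of length $e+1$ all have color $1$. Choose $s_0>e$ such that $c_{i,s}$ takes the value $1$ on all of them for every $s\geq s_0$.

Suppose $h(n)=k+1$ with $k\geq s_0+40$. Take $\sigma\in Q$ of length $n$ with $b(\sigma)=k+1$, and let $s\leq n$ be least with $b(\sigma\uhr s)=k+1$. Then $k\leq40+(s-1)$, so $s>s_0$ and $e<\min\{k,s\}$. Now \eqref{eq:wait}, applied to $\sigma\uhr s$, gives $\varphi_e(k)<s\leq n$. Hence $u(n)\geq k+1=h(n)$.
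\end{proof}

Let $G\in[Q]$. If $G$ were computable, then by Claim \ref{cl:inf} the function $n\mapsto b(G\uhr n)-1$ would be an order function strictly below $h$, contrary to Claim \ref{cl:slow}. So $G$ is not computable. By Claim \ref{cl:inf} and Lemma \ref{lem:main}(3), it has minimal degree.

Finally, given $X$, build a path of $Q$ by choosing at each node of length $n$ a child whose last entry is not $\Phi_n^X(n)$. This path is $\DNR^X_h$ and is computable in $X'\oplus\emptyset''$.
\end{proof}

Known results show that Theorem \ref{th:main} cannot be strengthened in either of the following two ways.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item There is a non decreasing unbounded $h^*\geq2$ such that, for every $X$, no $\DNR^X_{h^*}$ function has minimal degree.
\item Every $\emptyset'$-computable tree with stem $\bot$ in which each node has at least two children has a path that is not of minimal degree.
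\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $m$ be strictly increasing and such that $\emptyset'\uhr k$ has settled by stage $m(k)$. Put $h^*(n)=2+|\{k:m(k)\leq n\}|$, and let $G$ be $\DNR^X_{h^*}$. If $G$ is bounded, it has PA degree. Otherwise it computes $\emptyset'$, because $G(n)\geq k+2$ implies $n\geq m(k)$.

For (2), $\emptyset'$ computes a $\DNR$ path. By Ku\v cera's theorem \cite{Kucera}, every $\emptyset'$-computable $\DNR$ function computes a non computable c.e. set. No c.e. degree is minimal, so the path is not of minimal degree.
\end{proof}

\section{Almost random reals of minimal degree}

Let $K^X$ denote prefix-free complexity relative to $X$. Here we deduce the following from Theorem \ref{th:main}.

\begin{theorem}\label{th:random}
There is a slow function $g$ such that, for every $X$, some $A\in2^\omega$ of minimal degree satisfies
\[
K^X(A\uhr n)\geq n-g(n)\quad\text{for all }n.
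\]
\end{theorem}

The proof adapts the method by which Greenberg and Miller \cite{GM} compute reals of effective dimension $1$ from slowly growing $\DNR$ functions; its counting step goes back to Cenzer and Hinman \cite{CH}. We let the $\DNR$ function itself choose the lengths of the blocks.

Let $\nu_\tau$ be the uniform probability measure on the set $[\tau]$ of reals extending $\tau\in 2^{<\omega}$, and put
\[
d^X(\sigma)=2^{|\sigma|}\sum_\tau2^{-K^X(\tau)}\nu_\tau([\sigma]).
\]
This is a martingale, lower semicomputable uniformly in $X$, with
\[
d^X(\bot)\leq1\quad\text{and}\quad d^X(\sigma)\geq2^{|\sigma|-K^X(\sigma)}.
\]

\begin{lemma}\label{lem:block}
There is a strictly increasing computable function $\iota$ with the following property. Let $G$ be $\DNR^X$, let $1\leq j\leq N$, and suppose $G(x)<j$ for all $x<\iota(N)$. Let $\sigma\in2^{\leq N}$ satisfy $d^X(\sigma)\leq(j-1)!$. Then from $G,j,N,\sigma$ we can uniformly compute a $\tau\in2^N$ extending $\sigma$ such that $d^X(\rho)\leq j!$ whenever $\sigma\preceq\rho\preceq\tau$.
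\end{lemma}
\begin{proof}
Let $\Omega$ be the set of extensions of $\sigma$ of length $N$, and let $m=|\Omega|$. Call $\tau\in\Omega$ \emph{bad} if it fails the conclusion. The bad strings are uniformly $X$-c.e.; let $\theta_1,\theta_2,\dots$ list them in order of enumeration. By Kolmogorov's inequality, the hypothesis on $d^X(\sigma)$ implies that there are at most $m/j$ of them.

For each $1\leq i\leq m/j$ and each $j$-element set $E=\{\tau_0<\dots<\tau_{j-1}\}\subseteq\Omega$, compute an index $x$, independent of $X$, such that $\Phi^X_x(x)=a$ if $\theta_i$ exists and equals $\tau_a$. For a given $N$ there are only finitely many tuples $(j,\sigma,i,E)$. So we can choose $\iota(N)$ computably above all these indices.

Since $G(x)<j$, the string $\tau_{G(x)}$ is defined. Since $G$ is $\DNR^X$, it is not $\theta_i$. Say that this string is \emph{cleared for} $i$. Every $j$-element subset of $\Omega$ contains a string cleared for $i$, so at most $j-1$ strings are not cleared for $i$. As $(j-1)m/j<m$, some string is cleared for all $i\leq m/j$. It is not bad, and $G$ can find it.
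\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
Take $h$ from Theorem \ref{th:main}. Let $n_j$ be the largest $N$ with $h(\iota(N))\leq j$, or $0$ if there is none. The sequence $(n_j)$ dominates every computable function. To see this, let $\varphi$ be computable and strictly increasing, and compare $h$ with the order function
\[
x\mapsto\min\{j\geq2:\iota(\varphi(j))\geq x\}.
\]
This gives $h(\iota(\varphi(j)))\leq j$, and so $n_j\geq\varphi(j)$, for all large $j$. Fix $j_0\geq1$ with $n_j\geq j$ for all $j\geq j_0$, and define
\[
J(n)=\min\{j\geq j_0:n_j\geq n\},\qquad g(n)=\lceil\log_2(J(n)!)\rceil.
\]

The function $g$ is non decreasing and unbounded. Given an order function $u$, let $\varphi(j)$ be the least $n$ with $u(n)\geq\lceil\log_2((j+1)!)\rceil$. For large $n$ and $j=J(n)-1$, we have $n>n_j\geq\varphi(j)$, so $u(n)\geq g(n)$. Thus $g$ is slow.

Given $X$, let $G$ be a $\DNR^X_h$ function of minimal degree. It is unbounded, since it does not have PA degree. For $j\geq j_0$, let $N_j$ be the largest $N$ such that $G(x)<j$ for all $x<\iota(N)$. The sequence $(N_j)$ is non decreasing and $G$-computable, and $N_j\geq n_j\geq j$.

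Start with $\sigma_{j_0-1}=\bot$. For $j\geq j_0$, apply Lemma \ref{lem:block} to $G,j,N_j,\sigma_{j-1}$ to obtain $\sigma_j$. By induction, $d^X\leq j!$ on all initial segments of $\sigma_j$. Let $A=\bigcup_j\sigma_j$, so that $A\leq_TG$. Since $n\leq N_{J(n)}$,
\[
2^{n-K^X(A\uhr n)}\leq d^X(A\uhr n)\leq J(n)!\leq2^{g(n)}.
\]
This is the required inequality. It implies that $A$ is not computable, so $A$ has the same minimal degree as $G$.
\end{proof}

Let $\MIN\subseteq2^\omega$ be the set of reals of minimal degree. For $u\in\omega^\omega$ and $\mcal A\subseteq2^\omega$, consider the Hausdorff measure
\[
\mcal H^u(\mcal A)=\lim_{m\to\infty}\inf\Big\{\sum_{\sigma\in U}2^{-|\sigma|+u(|\sigma|)}:U\subseteq2^{\geq m},\ \mcal A\subseteq\bigcup_{\sigma\in U}[\sigma]\Big\}.
\]
For bounded $u$ this is comparable to Lebesgue measure, so $\mcal H^u(\MIN)=0$. Liu's theorem that $\MIN$ has dimension $1$ corresponds to linear $u$. We now obtain the same conclusion for every order function.

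\begin{corollary}
For the slow function $g$ of Theorem \ref{th:random}, we have $\mcal H^g(\MIN)>0$. For every order function $u$, we have $\mcal H^u(\MIN)=\infty$, and $\MIN$ is not $\sigma$-finite for $\mcal H^u$.
\end{corollary}
\begin{proof}
Suppose $\mcal H^g(\MIN)=0$. For each $k\geq1$, choose a cover $U_k$ of $\MIN$ with
\[
\sum_{\sigma\in U_k}2^{-|\sigma|+g(|\sigma|)}\leq2^{-2k}.
\]
Let $X$ compute $g$ and the sequence $(U_k)$. By the Kraft--Chaitin theorem,
\[
K^X(\sigma)\leq|\sigma|-g(|\sigma|)-k+O(1)\quad\text{for all }k\text{ and }\sigma\in U_k.
\]
The real $A$ that Theorem \ref{th:random} gives for this $X$ has an initial segment in every $U_k$. For large $k$ this is a contradiction.

If $u$ is an order function, then so is $\max\{2,\lfloor u/2\rfloor\}$, and therefore $u(n)-g(n)\to\infty$. Thus every set of finite $\mcal H^u$ measure is $\mcal H^g$-null, and $\MIN$ is not a countable union of such sets.
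\end{proof}

\end{document}
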